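\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\title{Algebraic asymptotic curves on cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a closure theorem for the asymptotic curves on a nonsingular cubic surface. If one of them other than the $27$ lines is algebraic, then all of them are, and this happens exactly when the double cover branched along the Hessian has maximal Picard number. The general asymptotic curve then has degree $6n$ and genus $3n+1$, where $-3^{4}n^{8}$ is the determinant of the N\'eron-Severi lattice of the double cover. We count these cubic surfaces for every $n$, and we determine all Picard numbers of the double cover. We also show that a very general surface of degree at least $4$ has no algebraic asymptotic curve.
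\end{abstract}

\section{Introduction}

Through a general point of a nonsingular complex surface $X\subset\mathbf{P}^{3}$ of degree at least $3$, there pass two lines which meet $X$ at that point with multiplicity at least $3$. The integral curves of these two directions are the asymptotic curves of $X$. Every line on $X$ is one of them, and it is a classical problem to decide when the others are algebraic. They have long been known to be algebraic on the Fermat cubic surface. Bioche \cite{bi} studied the cubic surfaces which have a twisted cubic as an asymptotic curve, and Drach \cite{dr} reduced the differential equation on a general cubic surface to quadratures. A quadrature does not tell us which cubic surfaces have algebraic asymptotic curves, or what their degrees are. We answer these questions for all nonsingular cubic surfaces.

The two directions are separated by the double cover $\phi:Y\rightarrow X$ branched along the Hessian. For a cubic surface, Ikeda \cite{ik} showed that $Y$ is a surface of general type with $p_{g}=4$ and $h^{1,1}=44$. He described its Hodge structure by means of the triple cover $V\rightarrow\mathbf{P}^{3}$ branched along $X$, which is the threefold used by Allcock, Carlson and Toledo \cite{act} to uniformize the moduli space of cubic surfaces. He computed the N\'eron-Severi lattice $\NS(Y)$ in two cases. Its rank is $28$ for a generic $X$, and it has rank $44$ and determinant $-3^{12}$ for the Fermat cubic surface.

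We prove that the following conditions on a nonsingular cubic surface are equivalent (Theorems~\ref{por} and \ref{pic}).
\begin{enumerate}
\item[(a)] Some asymptotic curve on $X$ is algebraic and is not a line.
\item[(b)] Every asymptotic curve on $X$ is algebraic.
\item[(c)] The Picard number of $Y$ takes the maximal value $44$.
\item[(d)] The period point of $X$ is rational over $\mathbf{Q}(\sqrt{-3})$.
\end{enumerate}
The implication from (a) to (b) is a porism of Poncelet type. Under these conditions there is a positive integer $n$ such that
\begin{equation}\label{main}
\deg C=6n,\qquad g(C)=3n+1,\qquad \det\NS(Y)=-3^{4}n^{8}
\end{equation}
for all but finitely many asymptotic curves $C$ (Theorems~\ref{por} and \ref{det}). For each $n$ there are finitely many such cubic surfaces, and Theorem~\ref{count} gives a closed formula for their number, weighted by automorphisms. It follows that the degrees which occur in \eqref{main} are exactly
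$$
18,\ 30,\ 36,\ 42,\ 48,\ \dots.
$$
Degree $18$ characterizes the Fermat cubic surface, and degree $30$ characterizes the Clebsch cubic surface. We also prove that the Picard numbers of $Y$ are exactly $28$, $29$, $30$, $32$, $34$, $37$, $38$ and $44$, and that each of them occurs on a dense subset of the moduli space.

The proof of the porism uses the Fano surface $S$ of lines on $V$. The asymptotic curves lift to the leaves of a holomorphic $1$-form on $S$, and the integral of this form is a quadrature in the sense of Drach. By the tangent bundle theorem of Clemens and Griffiths \cite{cg}, an asymptotic curve is the image of the Gauss map of its lift in the Albanese variety of $S$. Hence a single algebraic asymptotic curve which is not a line produces an abelian subvariety of dimension $4$, and its translates cut out all the other leaves.

Condition (d) was studied by Carlson and Toledo \cite{ct}, who related it to the splitting of the intermediate Jacobian of $V$ into Fermat elliptic curves. They also constructed special periods from totally real quintic fields. Roulleau \cite{r} found infinitely many Fano surfaces with maximal Picard number, and he computed the genera of the fibrations over elliptic curves on the Fano surface of the Fermat cubic threefold. The asymptotic directions were used by Falla Luza and Pereira \cite{fp} to study lines on surfaces.

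For degree $d\geq4$, we prove that a very general surface has no algebraic asymptotic curve at all (Theorem~\ref{high}). We do not classify the special surfaces of degree $d\geq4$, and we do not treat singular cubic surfaces.

Section~\ref{fano} constructs the $1$-form on the Fano surface. Section~\ref{per} recalls the period map and proves the porism. Section~\ref{ns} computes the Picard numbers and the determinant in \eqref{main}. Section~\ref{deg} counts the cubic surfaces with given $n$, and Section~\ref{hd} deals with higher degree.

\section{Asymptotic curves and the Fano surface}\label{fano}

For a nonsingular surface $X\subset\mathbf{P}^{3}$, we set
$$
Y=\{(p,L)\mid\text{the line $L$ meets $X$ at $p$ with multiplicity $\geq3$}\},
$$
and we denote the first projection by $\phi:Y\rightarrow X$. A nonconstant holomorphic arc in $X$ is an \emph{asymptotic curve} if, at a general point $p$ of the arc, its tangent line $L$ satisfies $(p,L)\in Y$. It is \emph{algebraic} if its Zariski closure is a curve, and in this case we identify it with the closure.

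Until the end of Section~\ref{deg}, $X$ is a nonsingular cubic surface with equation $F(x_{0},\dots,x_{3})=0$. Then $Y$ is a simply connected nonsingular surface, and the $27$ curves
$$
L^{+}=\{(p,L)\mid p\in L\},\qquad L\subset X,
$$
are disjoint $(-3)$-curves on it \cite[\S2]{ik}. Let $Y_{\infty}$ be their union.

Let $V\subset\mathbf{P}^{4}$ be defined by $F+x_{4}^{3}=0$, and let $\rho:V\rightarrow\mathbf{P}^{3}$ be the projection. We identify $X$ with $V\cap\{x_{4}=0\}$. The Galois group of $\rho$ is generated by $\sigma=\diag(1,1,1,1,\omega)$, where $\omega=e^{2\pi\sqrt{-1}/3}$. Let $S$ be the Fano surface of lines on $V$, let $S_{\infty}\subset S$ be the set of the $27$ lines on $X$, and put $S^{\circ}=S\setminus S_{\infty}$. A line $\ell\in S^{\circ}$ meets $X$ at a single point $q(\ell)$. By \cite[Remark~2.5, Lemmas~5.1 and 5.2]{ik}, the morphism
$$
\pi:S^{\circ}\longrightarrow Y\setminus Y_{\infty};\ \ell\longmapsto(q(\ell),\rho(\ell))
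$$
is an \'etale Galois cover with group $\langle\sigma\rangle$.

Let $\iota:S\rightarrow A$ be the Albanese morphism with a base point in $S_{\infty}$. Then $\sigma$ acts on $A$ as a group automorphism.

\begin{theorem}[Clemens-Griffiths \cite{cg}]\label{cg}
The abelian variety $A$ is naturally isomorphic to the intermediate Jacobian of $V$, and the class $\theta$ of its principal polarization satisfies
$$
\iota_{*}[S]=\frac{\theta^{3}}{3!},\qquad 2c_{1}(K_{S})=3\iota^{*}\theta.
$$
There is an isomorphism $T_{0}A\simeq\mathbf{C}^{5}$ under which, for every $\ell\in S$, the differential of $\iota$ maps $T_{\ell}S$ isomorphically onto the plane in $\mathbf{C}^{5}$ corresponding to $\ell\subset\mathbf{P}^{4}$.
\end{theorem}

We fix this isomorphism, and we regard $dx_{0},\dots,dx_{4}$ as $1$-forms on $A$.

\begin{lemma}\label{act}
The automorphism $\sigma$ acts on $T_{0}A$ by $\diag(\omega,\omega,\omega,\omega,\omega^{2})$.
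\end{lemma}

\begin{proof}
The action sends the plane of $\ell$ to the plane of $\sigma(\ell)$. A projective transformation which preserves every line on $V$ is the identity, because six lines pass through a general point of $V$. Hence the action is $c\cdot\diag(1,1,1,1,\omega)$ for a constant $c$, and $\sigma$ acts on $T_{\ell}S$ by $c$ for $\ell\in S_{\infty}$. For such a line we have $N_{\ell/X}\simeq\mathcal{O}_{\ell}(-1)$, so that
$$
T_{\ell}S=H^{0}(\ell,N_{\ell/V})\simeq H^{0}(\ell,N_{X/V}\vert_{\ell}).
$$
Since $\sigma$ acts on $N_{X/V}$ by $\omega$, we get $c=\omega$.
\end{proof}

We set $\eta=\iota^{*}dx_{4}$. By Theorem~\ref{cg}, the zero set of $\eta$ is $S_{\infty}$. For $\ell\in S^{\circ}$, the kernel of $\eta$ on $T_{\ell}S\subset\mathbf{C}^{5}$ is the line corresponding to the point $q(\ell)$.

\begin{proposition}\label{form}
Let $\ell(t)$ be a holomorphic arc in $S^{\circ}$ such that $q(\ell(t))$ is not constant. Then $\eta$ vanishes on the arc if and only if $\rho(\ell(t))$ is the tangent line of the arc $q(\ell(t))$ for general $t$.
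\end{proposition}

\begin{proof}
Locally on $S^{\circ}$, the line $\ell$ is spanned by $(a,0)$ and $(b,1)$, where $a$ and $b$ are holomorphic functions with values in $\mathbf{C}^{4}$. The condition $\ell\subset V$ reads $F(t_{0}a+t_{1}b)=-t_{1}^{3}$. Hence $a$ and $b$ are linearly independent, and the nonzero linear form $dF_{a}$ vanishes on $a$, on $b$ and on all derivatives of $a$. Therefore there is a unique holomorphic $1$-form $\eta'$ such that
\begin{equation}\label{eta}
\det(da,a,b,x)=dF_{a}(x)\,\eta'\qquad\text{for all }x\in\mathbf{C}^{4}.
\end{equation}
If $(a,b)$ is replaced by $(ca,b+c'a)$, then the determinant and $dF_{a}$ are both multiplied by $c^{2}$. So $\eta'$ is well defined on $S^{\circ}$, and it extends to $S$ by the theorem of Hartogs. It is not zero, because $q:S^{\circ}\rightarrow X$ is dominant.

The automorphism $\sigma$ replaces $(a,b)$ by $(a,\omega^{2}b)$, hence $\sigma^{*}\eta'=\omega^{2}\eta'$. By Lemma~\ref{act}, $\eta'$ is a nonzero constant multiple of $\eta$. By \eqref{eta}, $\eta'$ vanishes on the arc if and only if $da/dt$ lies in the span of $a$ and $b$. This is the assertion, since $q(\ell)=[a]$ and $\rho(\ell)$ is spanned by $a$ and $b$.
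\end{proof}

In particular, an asymptotic curve which is not contained in a line lifts, near a general point, to an arc in $S^{\circ}$ on which $\eta$ vanishes.

\begin{lemma}\label{span}
An algebraic asymptotic curve $C$ which is not a line spans $\mathbf{P}^{3}$.
\end{lemma}

\begin{proof}
Suppose that $C$ lies in a plane $\Pi$. The section $X\cap\Pi$ is reduced, because the Gauss map of $X$ is finite. Hence it coincides with $C$ near a general point of $C$. Then a general point of the plane curve $C$ is a flex, and $C$ is a line.
\end{proof}

\section{Periods and the porism}\label{per}

We write $A=\Lambda_{\mathbf{R}}/\Lambda$, where $\Lambda=H_{1}(A,\mathbf{Z})\simeq H^{3}(V,\mathbf{Z})$. We regard $\theta$ as a unimodular alternating form on $\Lambda$, with the sign for which $\theta(x,\sqrt{-1}x)>0$ on $T_{0}A\setminus\{0\}$. We have
$$
\Lambda_{\mathbf{R}}=T_{0}A=P\oplus N,\qquad P=\{x_{4}=0\},\quad N=\{x_{0}=\dots=x_{3}=0\}.
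$$
Letting $\omega$ act as $\sigma$, we make $\Lambda$ a module over $\mathcal{E}=\mathbf{Z}[\omega]$. From now on, $\Lambda_{\mathbf{R}}$ is a complex vector space through $\mathcal{E}\otimes\mathbf{R}=\mathbf{C}$. By Lemma~\ref{act}, the complex structure of $A$ is then $\sqrt{-1}$ on $P$ and $-\sqrt{-1}$ on $N$.

Let $h$ be the Hermitian form on $\Lambda_{\mathbf{R}}$, linear in the first variable, with $h(x,x)=\theta(x,\sigma x)$. Its imaginary part is a constant multiple of $\theta$. It is positive on $P$ and negative on $N$, and $P=N^{\perp}$. The line $N$ is the \emph{period point} of $X$.

\begin{theorem}[Allcock-Carlson-Toledo \cite{act}, (2.7) and Theorem~2.20]\label{ball}
The Hermitian lattice $(\Lambda,h)$ is isomorphic to the lattice $\mathcal{E}^{4,1}$ with Gram matrix $\diag(-1,1,1,1,1)$. Let $\mathbf{B}$ be the ball of negative lines in $\Lambda_{\mathbf{R}}$, and let $\mathcal{H}\subset\mathbf{B}$ be the locally finite union of the hyperplanes orthogonal to vectors $x\in\Lambda$ with $h(x,x)=1$. Then $X\mapsto N$ identifies the moduli space of nonsingular cubic surfaces with $\mathrm{PU}(\Lambda)\backslash(\mathbf{B}\setminus\mathcal{H})$ as an orbifold. In particular, the stabilizer of $N$ in $\mathrm{PU}(\Lambda)$ is isomorphic to $\Aut(X)$.
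\end{theorem}

The other choice of a generator of the Galois group conjugates the complex structure of $\mathbf{B}$, which plays no role below.

We say that the period point is \emph{rational} if $N\cap\Lambda\neq0$. In this case $N\cap\Lambda=\mathcal{E}v$ for a vector $v$ which is primitive over $\mathcal{E}$, and we call the positive integer
$$
n=-h(v,v)
$$
the \emph{level} of $X$.

\begin{theorem}\label{por}
For a nonsingular cubic surface $X$, the following conditions are equivalent.
\begin{enumerate}
\item Some asymptotic curve on $X$ is algebraic and is not a line.
\item Every asymptotic curve on $X$ is algebraic.
\item The period point of $X$ is rational.
\end{enumerate}
If they hold and $n$ is the level of $X$, then all but finitely many asymptotic curves on $X$ have degree $6n$ and geometric genus $3n+1$.
\end{theorem}

\begin{proof}
Since an asymptotic curve passes through a general point of $X$, condition (2) implies (1).

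We assume (1), and let $C$ be such a curve. By Proposition~\ref{form}, there is an irreducible curve $D\subset S$ such that $q$ maps $D\cap S^{\circ}$ dominantly to $C$ and $\eta$ vanishes on $D$. At a general point $\ell\in D$, the tangent space $T_{\ell}D$ is the kernel of $\eta$, so it is the line in $\mathbf{C}^{5}$ corresponding to $q(\ell)\in C$. By Lemma~\ref{span}, these lines span $P$. Let $A'\subset A$ be the image of the Jacobian of the normalization of $D$. A holomorphic $1$-form on $A$ vanishes on $A'$ if and only if it vanishes on $D$. Hence $T_{0}A'=P$. It follows that $P\cap\Lambda$ has rank $8$ over $\mathbf{Z}$, and its orthogonal complement $N\cap\Lambda$ is not zero. This proves (3).

We assume (3). Then $A'=P/(P\cap\Lambda)$ is an abelian subvariety of $A$, and $E=A/A'$ is an elliptic curve. Let
$$
f:S\longrightarrow E
$$
be the composition of $\iota$ with the projection. The form $\eta$ is the pull-back of a nonzero $1$-form on $E$. Every asymptotic curve not contained in a line lifts locally to a fiber of $f$, hence it is algebraic. This proves (2).

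It remains to compute the degree and the genus. Let $S\rightarrow E'\rightarrow E$ be the Stein factorization of $f$. The cover $E'\rightarrow E$ is \'etale, because $\eta$ has only finitely many zeros. It is trivial, because $H_{1}(S,\mathbf{Z})\rightarrow H_{1}(E,\mathbf{Z})$ is surjective. So $f$ has connected fibers.

The automorphism $\sigma$ has three fixed points on $E$, and they include $f(S_{\infty})$. Let $D$ be a fiber over any other point. It is a nonsingular irreducible curve in $S^{\circ}$. The sublattices $P\cap\Lambda$ and $\mathcal{E}v$ are orthogonal complements for the unimodular form $\theta$, so their Pfaffians have the same absolute value $\lvert\theta(v,\sigma v)\rvert=n$. Hence $\theta^{4}\cdot[A']=4!\,n$, and Theorem~\ref{cg} gives
$$
2g(D)-2=K_{S}\cdot D=\frac{3}{2}\,\theta\cdot\frac{\theta^{3}}{3!}\cdot[A']=6n.
$$
Since $T_{\ell}D$ is the line corresponding to $q(\ell)$ for every $\ell\in D$, we have
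$$
q^{*}\mathcal{O}_{X}(1)\vert_{D}\simeq K_{D}.
$$
In particular $q(D)$ is a curve. By Proposition~\ref{form}, it is asymptotic, and its tangent line at a general point $q(\ell)$ is $\rho(\ell)$. So $\phi:\pi(D)\rightarrow q(D)$ is birational. The map $\pi\vert_{D}$ is injective, because $D$, $\sigma(D)$ and $\sigma^{2}(D)$ are distinct fibers. Therefore $q(D)$ has degree $6n$ and geometric genus $3n+1$. The remaining asymptotic curves are lines or come from the components of three fibers of $f$, so they are finite in number.
\end{proof}

\begin{remark}\label{fer}
On the Fermat cubic surface, the asymptotic curves are characterized by $\sum x_{i}\,dx_{i}^{2}=0$. Let $u_{i}=a_{i}t+b_{i}$ be a general line on the quadric $\sum u_{i}^{2}=0$. Then $x_{i}=u_{i}^{2/3}$ is a solution, because $\sum a_{i}^{2}=0$. The curve $y_{i}=u_{i}^{1/3}$ is a complete intersection of two cubics, of genus $10$, and its image under $x_{i}=y_{i}^{2}$ has degree $18$. This classical example is the case $n=3$.
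\end{remark}

\section{The N\'eron-Severi lattice of the double cover}\label{ns}

Let $K\subset H^{2}(Y,\mathbf{Q})$ be the orthogonal complement of the $27$ curves $L^{+}$. We use the following result.

\begin{theorem}[Ikeda \cite{ik}, Propositions~5.4 and 5.9, Remark~5.6]\label{ik}
There is an isomorphism of Hodge structures $K\simeq H^{2}(S,\mathbf{Q})^{\sigma}$, under which the intersection forms satisfy $\langle\ ,\ \rangle_{Y}=\frac{1}{3}\langle\ ,\ \rangle_{S}$. The orthogonal projection of $H^{2}(Y,\mathbf{Z})$ to $K$ corresponds to
$$
H^{2}(S,\mathbf{Z})^{\sigma}\simeq H^{2}(A,\mathbf{Z})^{\sigma}+\mathbf{Z}\frac{\theta}{2}.
$$
\end{theorem}

Let $\Herm(\Lambda)$ be the group of $\mathcal{E}$-linear endomorphisms of $\Lambda$ which are self-adjoint for $h$. Since $\theta$ is unimodular, the map $a\mapsto\theta(a\,\cdot\,,\,\cdot\,)$ identifies $\Herm(\Lambda)$ with $H^{2}(A,\mathbf{Z})^{\sigma}$, and hence $\Herm(\Lambda_{\mathbf{Q}})$ with $K$. The class $a$ has type $(1,1)$ if and only if it commutes with the complex structure of $A$, that is, if and only if $a(N)\subset N$.

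We have $(\theta+ta)^{5}/5!=\det_{\mathbf{C}}(1+ta)$, because both sides are polynomials in $t$ with constant term $1$ and with square $\det_{\mathbf{R}}(1+ta)$. Comparing the coefficients of $t^{2}$ and using $\iota_{*}[S]=\theta^{3}/3!$, we obtain
\begin{equation}\label{int}
\langle a,b\rangle_{Y}=\frac{1}{3}\bigl(\tr a\cdot\tr b-\tr(ab)\bigr),
\end{equation}
where $\tr$ is the trace over $\mathbf{C}$.

\begin{theorem}\label{pic}
The Picard number of $Y$ is one of
$$
28,\ 29,\ 30,\ 32,\ 34,\ 37,\ 38,\ 44.
$$
Each value is taken on a dense subset of the moduli space, in the classical topology. The Picard number is $44$ if and only if the period point of $X$ is rational.
\end{theorem}

\begin{proof}
Let $W\subset\Lambda_{\mathbf{Q}}$ be the smallest $\mathbf{Q}(\omega)$-subspace with $N\subset W_{\mathbf{R}}$, and let $m$ be its dimension. The space $W^{\perp}$ lies in $P$, so it is positive definite and $\Lambda_{\mathbf{Q}}=W\oplus W^{\perp}$. If $a\in\Herm(\Lambda_{\mathbf{Q}})$ preserves $N$, then $a^{-1}(W)\supset W$ by minimality. Hence the space of Hodge classes in $K$ is
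$$
k\oplus\Herm(W^{\perp}),\qquad k=\{a\in\Herm(W)\mid a(N)\subset N\}.
$$
By minimality again, an endomorphism of $W$ which vanishes on $N$ is zero. So the elements of $k$ commute, $k$ is a $\mathbf{Q}$-algebra, and the eigenvalue on $N$ embeds it in $\mathbf{R}$. Thus $k$ is a field, and $W$ is a vector space over the field $k(\omega)$. For $r=[k:\mathbf{Q}]$, we get
\begin{equation}\label{rank}
\rank\NS(Y)=27+r+(5-m)^{2},\qquad r\mid m,\quad 1\leq m\leq5.
\end{equation}
This gives the list. The value is $44$ exactly when $m=1$.

We show that every pair $(m,r)$ in \eqref{rank} occurs densely. Take a totally real field $k_{0}$ of degree $r$. Take a Hermitian space $W$ of dimension $m/r$ over $k_{0}(\omega)$ which has signature $(m/r-1,1)$ at one real place $\tau$ and is positive definite at the others. With the trace form, $W$ is a Hermitian space over $\mathbf{Q}(\omega)$ of signature $(m-1,1)$. Let $-\delta$ be its determinant. If $m<5$, we add the space $\diag(\delta,1,\dots,1)$ of dimension $5-m$. If $m=5$, we multiply the form by $\delta$. The result is isometric to $\Lambda_{\mathbf{Q}}$, because Hermitian spaces over $\mathbf{Q}(\omega)$ are classified by their signature and their determinant modulo norms.

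Let $N$ be a very general negative line in the $\tau$-eigenspace $W_{\tau}\subset W_{\mathbf{R}}$. A $\mathbf{Q}(\omega)$-rational subspace containing $N$ contains $W_{\tau}$ and its Galois conjugates, hence it contains $W$. A rational endomorphism of $W$ preserving $N$ is a scalar on $W_{\tau}$. So the field $k\supset k_{0}$ has an eigenspace of dimension at least $m/r$, and $k=k_{0}$. Thus $N$ has the invariants $(m,r)$, and so does every point in its $\mathrm{U}(\Lambda_{\mathbf{Q}})$-orbit. This orbit is dense in $\mathbf{B}$, because $\mathrm{U}(\Lambda_{\mathbf{Q}})$ is dense in $\mathrm{U}(4,1)$. The assertion follows from Theorem~\ref{ball}.
\end{proof}

The next theorem shows that $\NS(Y)$ determines the degree of the asymptotic curves.

\begin{theorem}\label{det}
If $X$ has a rational period point of level $n$, then
$$
\det\NS(Y)=-3^{4}n^{8}.
$$
\end{theorem}

\begin{proof}
Let $T$ be the orthogonal complement of $\NS(Y)$ in the unimodular lattice $H^{2}(Y,\mathbf{Z})$. Since $\NS(Y)$ has signature $(1,43)$, we have $\det\NS(Y)=-\det T$.

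Put $M=P\cap\Lambda$. The Hodge classes in $K$ are the endomorphisms which preserve $P$ and $N$. By \eqref{int}, the space $T_{\mathbf{Q}}$ consists of the endomorphisms
$$
a_{w}=h(\,\cdot\,,w)v+h(\,\cdot\,,v)w,\qquad w\in M_{\mathbf{Q}}.
$$
They satisfy $\tr a_{w}=0$ and $\tr(a_{w}^{2})=-2n\,h(w,w)$. With $B=2\operatorname{Re}h$, this gives
\begin{equation}\label{aw}
\langle a_{w},a_{w}\rangle_{Y}=\frac{n}{3}B(w,w).
\end{equation}

By unimodularity and Theorem~\ref{ik}, $a_{w}$ lies in $T$ if and only if it pairs integrally with $\Herm(\Lambda)$ and with $\theta/2$. The pairing with $\theta$ is zero. The group $\Herm(\Lambda)$ is generated by the endomorphisms $h(\,\cdot\,,x)x$ for $x\in\Lambda$, as one sees by taking $x=e_{i}$, $e_{i}+e_{j}$ and $e_{i}+\omega e_{j}$ in an orthogonal basis. Hence $a_{w}\in T$ if and only if $h(a_{w}x,x)\in3\mathbf{Z}$ for all $x\in\Lambda$.

Choose $e\in\Lambda$ with $h(e,v)=1$, so that $\Lambda=\mathcal{E}e\oplus M$. For $x=ce+y$ with $c\in\mathcal{E}$ and $y\in M$, we have
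$$
h(a_{w}x,x)=\lvert c\rvert^{2}B(w,e)+B(w,\bar{c}y).
$$
The orthogonal projection of $e$ to $P$ is $e+v/n$. So the condition is $B(w,M')\subset3\mathbf{Z}$, where
$$
M'=M+\mathbf{Z}\Bigl(e+\frac{v}{n}\Bigr).
$$
By \eqref{aw}, $T$ is isometric to the dual lattice of $(M',B)$ with its form multiplied by $3n$.

The Hermitian lattice $M$ has rank $4$ and determinant $n$, hence $\det(M,B)=3^{4}n^{2}$. Since $v$ is primitive, $[M':M]=n$ and $\det(M',B)=3^{4}$. Therefore $\det T=(3n)^{8}/3^{4}=3^{4}n^{8}$.
\end{proof}

\begin{remark}
For $n=3$ we get $-3^{12}$. This agrees with Remark~\ref{fer} and with the computation for the Fermat cubic surface in \cite[Theorem~6.6]{ik}.
\end{remark}

\section{Degrees of asymptotic curves}\label{deg}

For a prime $p\neq3$, let $\chi(p)=\pm1$ be its residue modulo $3$. For $1\leq r\leq4$, we set
$$
s_{r}(n)=\epsilon_{r}(n)\,n^{r}\prod_{p\mid n,\ p\neq3}\Bigl(1-\frac{\chi(p)^{r}}{p^{r}}\Bigr),
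$$
where
$$
(\epsilon_{1}(n),\dots,\epsilon_{4}(n))=
\begin{cases}
(1,1,1,1)&\text{if $n\equiv1\bmod3$},\\
(1,2,1,4/5)&\text{if $n\equiv2\bmod3$},\\
(2,4/3,2/3,8/9)&\text{if $n\equiv0\bmod3$}.
\end{cases}
$$
Let $\mathcal{C}_{n}$ be the set of isomorphism classes of nonsingular cubic surfaces whose general asymptotic curve is algebraic of degree $6n$.

\begin{theorem}\label{count}
The set $\mathcal{C}_{1}$ is empty. For $n\geq2$, the set $\mathcal{C}_{n}$ is finite, and
$$
\sum_{X\in\mathcal{C}_{n}}\frac{1}{\lvert\Aut(X)\rvert}
=\frac{s_{4}(n)-4s_{3}(n)+6s_{2}(n)-4s_{1}(n)}{31104}.
$$
\end{theorem}

We first count lattice vectors without the condition of nonsingularity. The lattice $\mathcal{E}^{r,1}$ is the only unimodular Hermitian $\mathcal{E}$-lattice of signature $(r,1)$ \cite[Theorem~7.1]{al}. Let $m_{r}(n)$ be the sum of $1/\lvert\Aut(\mathcal{E}^{r,1},v)\rvert$ over the orbits of primitive vectors $v\in\mathcal{E}^{r,1}$ with $h(v,v)=-n$. Note that $m_{0}(n)=0$ for $n\geq2$.

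\begin{lemma}\label{mass}
For $1\leq r\leq4$, there are finitely many such orbits, and
$$
m_{r}(n)=\frac{s_{r}(n)}{6^{r}r!}.
$$
\end{lemma}

\begin{proof}
Siegel's mass formula for Hermitian forms gives the finiteness and
\begin{equation}\label{sie}
m_{r}(n)=c_{r}\,n^{r}\prod_{p}\alpha_{p}(n).
\end{equation}
Here $c_{r}$ does not depend on $n$, and $\alpha_{p}(n)$ is the volume, for the gauge form $dv/dh$, of the set of primitive vectors in $\mathcal{E}^{r,1}\otimes\mathbf{Z}_{p}$ on the quadric $Q_{n}=\{h(v,v)=-n\}$.

We recall how this form of the formula follows from the adelic one \cite[Chapter~4]{w}. The quadric $Q_{n}$ has a rational point, because $h$ is isotropic. Let $\mathbf{H}_{n}$ be its stabilizer in the unitary group $\mathbf{G}$ of $\mathcal{E}^{r,1}$. By Witt's theorem, $\mathbf{G}$ is transitive on the rational points and on the adelic points of $Q_{n}$. Fix a gauge form on $\mathbf{G}$, give $\mathbf{H}_{n}$ its quotient by $dv/dh$, and use on both groups the convergence factors of $\mathbf{Q}(\omega)$. Let $\mathbf{K}$ be the stabilizer of the lattice in the finite adelic points of $\mathbf{G}$. Since the genus of $\mathcal{E}^{r,1}$ has one class, summing over the $\mathbf{K}$-orbits of primitive adelic vectors gives
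$$
m_{r}(n)=\frac{\operatorname{vol}(\mathbf{H}_{n}(\mathbf{Q})\backslash\mathbf{H}_{n}(\mathbf{A}))}{\operatorname{vol}(\mathbf{K})\operatorname{vol}(\mathbf{H}_{n}(\mathbf{R}))}\prod_{p}\alpha_{p}(n).
$$
The numerator is independent of $n$, because every unitary group has Tamagawa number $2$. The map $v\mapsto\sqrt{n}\,v$ from $Q_{1}$ to $Q_{n}$ multiplies $dv/dh$ by $n^{r}$, so $\operatorname{vol}(\mathbf{H}_{n}(\mathbf{R}))$ is proportional to $n^{-r}$. This is \eqref{sie}.

The differential $w\mapsto2\operatorname{Re}h(w,v)$ is nonzero modulo $p$ at a primitive vector $v$. By Hensel's lemma, $p^{2r+1}\alpha_{p}(n)$ is the number of primitive solutions of $h(v,v)\equiv-n$ modulo $p$. If $\chi(p)=1$, these are the pairs of nonzero vectors $x,y\in\mathbf{F}_{p}^{r+1}$ with $x\cdot y=-n$. If $\chi(p)=-1$, they are the nonzero vectors of norm $-n$ in the Hermitian space $\mathbf{F}_{p^{2}}^{r+1}$. In both cases their number is
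$$
\begin{cases}
(p^{r+1}-\chi(p)^{r+1})\,p^{r}&\text{if $p\nmid n$},\\
(p^{r+1}-\chi(p)^{r+1})(p^{r}-\chi(p)^{r})&\text{if $p\mid n$}.
\end{cases}
$$
For $p=3$, the number is $3^{r+1}$ times the number of nonzero solutions of $x_{0}^{2}-x_{1}^{2}-\dots-x_{r}^{2}=n$ over $\mathbf{F}_{3}$, which is given by the table
$$
\begin{array}{c|cccc}
 &r=1&r=2&r=3&r=4\\ \hline
n\equiv1&2&6&30&90\\
n\equiv2&2&12&30&72\\
n\equiv0&4&8&20&80
\end{array}
$$
Hence $m_{r}(n)=s_{r}(n)m_{r}(1)$. If $n=1$, then $v^{\perp}$ is a positive definite unimodular lattice of rank $r\leq4$, so it is $\mathcal{E}^{r}$ by \cite{fe}. Therefore $m_{r}(1)=1/\lvert\Aut(\mathcal{E}^{r})\rvert=1/(6^{r}r!)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Let $m'_{r}(n)$ be the part of the sum $m_{r}(n)$ in which $v^{\perp}$ contains no vector of norm $1$. A rational negative line determines its primitive generator $v$ up to a unit, and the stabilizer of the line in $\mathrm{PU}(\Lambda)$ is isomorphic to $\Aut(\Lambda,v)$. By Theorems~\ref{ball} and \ref{por}, the set $\mathcal{C}_{n}$ is finite and the sum in the statement is $m'_{4}(n)$. For $n=1$ we have $v^{\perp}\simeq\mathcal{E}^{4}$, so $\mathcal{C}_{1}$ is empty.

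In a positive definite Hermitian $\mathcal{E}$-lattice, two vectors of norm $1$ are orthogonal or proportional, by the Cauchy-Schwarz inequality. Hence every pair $(\mathcal{E}^{r,1},v)$ splits uniquely as the orthogonal sum of $\mathcal{E}^{j}$ and a pair $(\mathcal{E}^{r-j,1},v)$ in which $v^{\perp}$ has no vector of norm $1$. Its automorphism group splits accordingly, so that
$$
m_{r}(n)=\sum_{j=0}^{r}\frac{m'_{r-j}(n)}{6^{j}j!}.
$$
Inverting this relation and using Lemma~\ref{mass}, we get for $n\geq2$
$$
m'_{4}(n)=\sum_{j=0}^{4}\frac{(-1)^{j}m_{4-j}(n)}{6^{j}j!}
=\frac{1}{6^{4}\,4!}\sum_{r=1}^{4}(-1)^{r}\binom{4}{r}s_{r}(n).
$$
This is the stated formula.
\end{proof}

\begin{corollary}
The set $\mathcal{C}_{n}$ is not empty if and only if $n=3$ or $n\geq5$. The only member of $\mathcal{C}_{3}$ is the Fermat cubic surface, and the only member of $\mathcal{C}_{5}$ is the Clebsch cubic surface. The union of the sets $\mathcal{C}_{n}$ is dense in the moduli space, and all its members are defined over $\overline{\mathbf{Q}}$.
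\end{corollary}

\begin{proof}
The first values are as follows.
$$
\begin{array}{c|cccc|c}
n&s_{1}&s_{2}&s_{3}&s_{4}&\sum1/\lvert\Aut(X)\rvert\\ \hline
2&3&6&9&12&0\\
3&6&12&18&72&1/648\\
4&6&12&72&240&0\\
5&6&48&126&2496/5&1/120\\
6&18&36&162&1080&1/54
\end{array}
$$
For every $n$ we have $s_{2}/s_{1}\geq\frac{2}{3}n\prod_{p\mid n}(1-1/p)\geq\frac{2}{3}$, that is, $6s_{2}\geq4s_{1}$. For $n\geq7$ we have
$$
s_{4}\geq\frac{4n^{4}}{5\zeta(4)}>4\zeta(3)n^{3}\geq4s_{3}.
$$
This proves the first assertion. The two largest orders of automorphism groups of nonsingular cubic surfaces are $648$ and $120$, and they occur only for the Fermat and the Clebsch surface respectively \cite[\S9.5]{do}. So the table determines $\mathcal{C}_{3}$, and then $\mathcal{C}_{5}$. The density is contained in Theorem~\ref{pic}. Finally, the finite set $\mathcal{C}_{n}$ is stable under $\Aut(\mathbf{C})$ by its definition, so it consists of $\overline{\mathbf{Q}}$-points of the moduli space.
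\end{proof}

\section{Surfaces of higher degree}\label{hd}

\begin{theorem}\label{high}
A very general surface of degree $d\geq4$ in $\mathbf{P}^{3}$ has no algebraic asymptotic curve.
\end{theorem}

Let $\Gamma$ be the variety of pairs $(p,L)$ with $p\in L\subset\mathbf{P}^{3}$. Its Picard group is generated by the hyperplane class $H$ and the Pl\"ucker class $G$, and
$$
H^{4}=0,\qquad H^{3}G^{2}=1,\qquad H^{2}G^{3}=HG^{4}=2.
$$
The tangent spaces $T_{p}L$ form a line bundle $\mathcal{T}$ of class $2H-G$. Let $\mathcal{M}$ be the space of equations of nonsingular surfaces of degree $d$, and let $\mathcal{Y}\subset\mathcal{M}\times\Gamma$ be the family of the varieties $Y$. It is an open subset of a vector bundle over $\Gamma$. Hence its Picard group is generated by $H$ and $G$, and a general $Y$ is a nonsingular surface.

The class of $Y$ in $\Gamma$ is $\prod_{j=0}^{2}(dH+j(G-2H))$, so on $Y$ we have
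$$
H^{2}=2d,\qquad HG=d(3d-4),\qquad G^{2}=d(d^{2}-4).
$$
The line bundle $\mathcal{N}=\phi^{*}T_{X}/\mathcal{T}$ has class $G-(d-2)H$, and
\begin{equation}\label{num}
\mathcal{N}^{2}=-3d(d-2)^{2},\qquad\mathcal{N}\cdot G=-2d(d-2)(d-3).
\end{equation}
The differential of $\phi$ induces a section $\alpha\in H^{0}(Y,\Omega_{Y}^{1}\otimes\mathcal{N})$. An asymptotic curve lifts by its tangent lines to a curve in $Y$ on which $\alpha$ vanishes. We call such a curve invariant.

\begin{lemma}\label{sing}
Let $d\geq4$. For a very general $X$, the foliation defined by $\alpha$ has finitely many singular points, and at each of them the two eigenvalues are nonzero with ratio not in $\mathbf{Q}$. Over a dense open subset of $\mathcal{M}$, the pairs of a singular point and an eigendirection form an open subset of an irreducible variety of dimension $\dim\mathcal{M}$.
\end{lemma}

\begin{proof}
Take affine coordinates in which $p$ is the origin, $L$ is the $x$-axis and $T_{p}X=\{z=0\}$. Write $X$ as $z=f(x,y)$, and let $u$ be the slope $dy/dx$ of a tangent line. Then $\alpha=dy-u\,dx$, and $Y$ is defined by
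$$
\Phi=f_{xx}+2uf_{xy}+u^{2}f_{yy}=0.
$$
The corresponding vector field on $Y$ is $\Phi_{u}(\partial_{x}+u\partial_{y})-(\Phi_{x}+u\Phi_{y})\partial_{u}$. It vanishes at the origin if and only if $f_{xy}=f_{xxx}=0$ there.

If $F$ is the affine equation of $X$, then $F(x,y,0)$ is the product of $f$ and a unit. So $(p,L)$ is a zero of $\alpha$ if and only if $F(x,y,0)$ contains none of the six monomials $1,x,y,x^{2},xy,x^{3}$. The set $\Sigma\subset\mathcal{Y}$ defined by these conditions is an open subset of a vector bundle over the six-dimensional variety of full flags. It is irreducible of dimension $\dim\mathcal{M}$.

At such a point, put $a=f_{yy}$, $b=f_{xxy}$ and $c=f_{xxxx}$. Up to constants and the common factor $1/F_{z}$, these are the coefficients of $y^{2}$, $x^{2}y$ and $x^{4}$ in $F$. They are independent, because $d\geq4$. When $b\neq0$, the functions $x$ and $u$ are local coordinates on $Y$, the function $y$ vanishes to second order, and the linear part of the vector field is
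$$
\begin{pmatrix}2b&2a\\-c&-3b\end{pmatrix}.
$$
Its trace is $-b$ and its determinant is $2ac-6b^{2}$. So the eigenvalues are generically nonzero, and their ratio is not constant on $\Sigma$. No proper closed subset of $\Sigma$ dominates $\mathcal{M}$, which proves the first assertion. The discriminant $25b^{2}-8ac$ is not a square, so the double cover of $\Sigma$ given by the eigendirections is irreducible.
\end{proof}

We use the following facts on foliations \cite[Chapters~1--3]{br}. Through a singular point with eigenvalue ratio $\lambda\notin\mathbf{Q}$ there pass exactly two invariant branches. They are nonsingular and tangent to the eigendirections. When all singular points are of this kind, the Baum-Bott formula is
$$
\mathcal{N}^{2}=\sum(\lambda+\lambda^{-1}+2).
$$
Let $D$ be a reduced invariant algebraic curve which contains both branches at every singular point lying on it. Then the Camacho-Sad formula and the formula for $\deg\mathcal{N}\vert_{D}$ give
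\begin{equation}\label{cs}
\mathcal{N}\cdot D=D^{2}=\sum_{\text{singular points on }D}(\lambda+\lambda^{-1}+2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{high}]
The irreducible invariant curves form a countable union of constructible sets in the relative Hilbert scheme of $\mathcal{Y}\rightarrow\mathcal{M}$. If the theorem is false, then one of these sets dominates $\mathcal{M}$. We choose in it an irreducible subvariety which is dominant and generically finite over $\mathcal{M}$. The closure of the union of the corresponding curves is a prime divisor on $\mathcal{Y}$. Its fiber over a very general point is a nonzero reduced invariant curve $D\subset Y$, whose class is an integral combination of $H$ and $G$.

The condition that an eigendirection lies in the tangent cone of $D$ is constructible. By the irreducibility in Lemma~\ref{sing}, it holds for all eigendirections on $Y$ or for none of them. Thus $D$ either avoids all singular points or contains both branches at each of them. Put $D'=D$ in the first case and $D'=D-\mathcal{N}$ in the second. By \eqref{cs} and the Baum-Bott formula,
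$$
D'^{2}=D'\cdot\mathcal{N}=0.
$$
Since $H^{2}>0$ and $\mathcal{N}^{2}<0$, the plane spanned by $H$ and $G$ has signature $(1,1)$, and the orthogonal complement of $\mathcal{N}$ in it is positive definite. Hence the class $D'$ is zero. In the first case this is impossible, because $D$ is effective and nonzero. In the second case \eqref{num} gives $D\cdot G<0$, which is impossible because $G$ is nef.
\end{proof}

\end{document}
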